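\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ta}{\theta}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\wo}[1]{\langle #1\rangle}
\newcommand{\tA}{\mathsf A}
\newcommand{\tD}{\mathsf D}
\DeclareMathOperator{\supp}{supp}

\title[A weight-dependent Master Theorem]
{A weight-dependent extension of MacMahon's Master Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05A19; Secondary 05A30, 16T30, 33D67, 33E05}
\keywords{Master Theorem, binomial theorem, commutation relations,
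right-quantum matrices, elliptic-commuting variables,
elliptic hypergeometric series, Ruijsenaars operators}

\begin{document}

\begin{abstract}
MacMahon's Master Theorem is extended to variables whose commutation
relations involve arbitrary consistent weights. The weights are shifted by
the variables and need not be invertible. Schlosser's weight-dependent
binomial theorem is the case of a $2\times2$ matrix of rank one, and constant
weights give the multiparameter theorem of Konvalinka and Pak. For invertible
weights the result extends to off-diagonal coefficients. Two elliptic Master
Theorems, of types $\tA$ and $\tD$, are worked out, in which the coefficients
are explicit elliptic hypergeometric series and all minors factorize.
This settles a problem posed by Schlosser. The type $\tD$ case also leads to
a new multinomial theorem for elliptic-commuting variables.
\end{abstract}

\maketitle

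\section{Introduction}

Let $(w(s,t))_{s,t\in\N}$ be commuting indeterminates, and let $x$ and $y$
be subject to
\begin{equation}\label{rel2}
yx=w(1,1)\,xy,\qquad x\,w(s,t)=w(s+1,t)\,x,\qquad y\,w(s,t)=w(s,t+1)\,y.
\end{equation}
The following is the main result of Schlosser~\cite{S1}. For $w(s,t)=q$ it
is the binomial theorem of Potter and Sch\"utzenberger.

\begin{proposition}\label{binom}
Under the relations \eqref{rel2}, for every $n\in\N_0$,
\begin{equation*}
(x+y)^n=\sum_{k=0}^n\,{}_w\!\begin{bmatrix}n\\k\end{bmatrix}x^ky^{n-k}.
\end{equation*}
\end{proposition}

The coefficient counts the lattice paths from $(0,0)$ to $(k,n-k)$, each
weighted by the product of the $w(s,t)$ over the cells below it.
K\"ustner, Schlosser and Yoo~\cite{KSY} extended Proposition~\ref{binom} to
negative $n$, a direction which is not pursued here. Schlosser~\cite{S2}
extended it to $r$ variables for one particular system of elliptic weights.
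A second elliptic binomial theorem is due to Hoshi, Katori, Koornwinder and
Schlosser~\cite{HKKS}.

In the commutative setting, the binomial and multinomial theorems are the
rank one case of MacMahon's Master Theorem~\cite{M}. It states that if
$X_i=\sum_jA_{ij}x_j$ and $G(k)$ is the coefficient of
$x_1^{k_1}\cdots x_r^{k_r}$ in $X_1^{k_1}\cdots X_r^{k_r}$, then
\begin{equation}\label{mmt}
\sum_{k\in\N_0^r}G(k)\,z_1^{k_1}\cdots z_r^{k_r}
=\frac1{\det(\delta_{ij}-z_iA_{ij})}.
\end{equation}
Garoufalidis, L\^e and Zeilberger~\cite{GLZ} found a version for
$q$-commuting variables, and Konvalinka and Pak~\cite{KP} one for the
relations $x_jx_i=q_{ij}x_ix_j$. Hai and Lorenz~\cite{HL} derived both by
taking traces on the Koszul complex; see \cite{EP,JLZ,MR} for further
extensions. In all these results the coefficients of the commutation
relations are scalars, so none of them contains Proposition~\ref{binom}.
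The introduction of \cite{S1} poses the problem of finding a
weight-dependent Master Theorem, or at least an elliptic one. We know of no
earlier solution, and give one to both parts of the problem.

The plan of the paper is the following. Section~\ref{secw} contains the main
result, Theorem~\ref{main}. It extends \eqref{mmt} to any number of variables
with arbitrary consistent weights, and it contains Proposition~\ref{binom},
the multinomial theorem of \cite{S2} in its lattice path form, and the
theorem of \cite{KP}. For invertible weights it also covers the coefficient
of $x^l$ in $X^k$ with $l\ne k$. The proof adapts the trace argument of
\cite{HL}, by means of an explicit contracting homotopy in which no weight is
inverted. Section~\ref{seclin} constructs matrices satisfying the hypotheses
from products of linear forms. In Section~\ref{secell} the linear forms are
evaluations of theta functions. This gives two explicit elliptic Master
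Theorems (Theorem~\ref{ell}), a matrix of full rank for the
elliptic-commuting variables of \cite{S1,S2}, and a multinomial theorem
(Theorem~\ref{multi}) which addresses a question in \cite[Remark~3]{S2}.
The closest earlier work on the elliptic side is by Hasegawa~\cite{H} and by
Rubtsov, Silantyev and Talalaev~\cite{RST}; see Remark~\ref{remell}.

\section{Weight-dependent commutation relations and Master Theorem}
\label{secw}

\subsection{A noncommutative algebra}
Put $[r]=\{1,\dots,r\}$. For $k\in\N_0^r$ let $|k|=k_1+\dots+k_r$,
$\supp k=\{i:k_i>0\}$ and $x^k=x_1^{k_1}\cdots x_r^{k_r}$. The unit vectors
are $e_i$, and $e_J=\sum_{j\in J}e_j$. Let $R$ be a commutative ring with
pairwise commuting endomorphisms $\sigma_1,\dots,\sigma_r$. All rings and
homomorphisms are unital.

\begin{definition}
Elements $w_{ij}\in R$, $1\le i<j\le r$, are {\em consistent weights} if
\begin{equation}\label{cons}
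\sigma_h(w_{ij})\,w_{ih}\,\sigma_i(w_{jh})=w_{jh}\,\sigma_j(w_{ih})\,w_{ij}
\qquad(i<j<h).
\end{equation}
For such weights, $R_w[x]$ is the ring generated by $R$ and $x_1,\dots,x_r$
with the relations
\begin{equation}\label{rel}
x_jx_i=w_{ij}\,x_ix_j\quad(i<j),\qquad x_if=\sigma_i(f)\,x_i\quad(f\in R).
\end{equation}
\end{definition}

Reordering $x_hx_jx_i$ in two ways shows that \eqref{cons} is necessary for
the $x^k$ to be linearly independent. In the elliptic case it is the
consistency relation of \cite{S2}. For $r=2$ it is void, and \eqref{rel2} is
the case $R=\C[(w(s,t))]$, $w_{12}=w(1,1)$, with $\sigma_1$ and $\sigma_2$
shifting $s$ and $t$.

We identify a word $u=u_1\cdots u_n$ over $[r]$ with the lattice path having
steps $e_{u_1},\dots,e_{u_n}$. Its endpoint is $c(u)\in\N_0^r$, and
$x_u=x_{u_1}\cdots x_{u_n}$. Let $\wo k$ be the weakly increasing word with
endpoint $k$, and let $J\dn$ list the set $J$ in decreasing order.
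A {\em move} replaces a word $s\,ji\,t$, where $i<j$, by $s\,ij\,t$, and has
weight $\sigma^{c(s)}(w_{ij})$. We write $u\succeq v$ if a chain of moves
leads from $u$ to $v$.

\begin{lemma}\label{basis}
If $u\succeq v$, the product $\omega(u,v)$ of the weights along a chain from
$u$ to $v$ is independent of the chain. With
$\omega(u):=\omega(u,\wo{c(u)})$ we have $x_u=\omega(u)x^{c(u)}$, and the
$x^k$ form a basis of $R_w[x]$ as a left $R$-module.
\end{lemma}

\begin{proof}
A chain never exchanges equal letters and exchanges any two letters at most
once. It is therefore a reduced decomposition of a permutation determined by
$u$ and $v$. Every reduced decomposition of this permutation exchanges the
same pairs of letters, and so is again a chain. Any two reduced
decompositions are connected by commutations and braid relations
\cite[Th.~3.3.1]{BB}. A commutation changes no weight. A braid relation
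reverses three adjacent letters $h>j>i$, following a prefix $s$, in two ways.
The two products are the images of the two sides of \eqref{cons} under
$\sigma^{c(s)}$. This proves the first claim.

The ring defined by the second set of relations in \eqref{rel} alone is a
free left $R$-module on the $x_u$. The ideal generated by the first set is
spanned over $R$ by the elements $x_u-\omega(u,v)x_v$, where $u\to v$ is a
move. The $R$-linear map $x_u\mapsto\omega(u)x^{c(u)}$ annihilates these
elements and fixes each $x^k$. The remaining claims follow.
\end{proof}

We shall constantly use that $\omega(u,v)\omega(v,\tilde v)=\omega(u,\tilde v)$
and $\omega(sut,svt)=\sigma^{c(s)}(\omega(u,v))$.

\subsection{Weight-dependent right-quantum matrices}
The rows and the columns of a matrix have to shift the weights independently.
We therefore use two copies of $R$, as is done for dynamical quantum
groups~\cite{EV}. Let $\cA$ be a ring with two homomorphisms $f\mapsto f'$
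and $f\mapsto f''$ from $R$ to $\cA$, whose images commute.

\begin{definition}
An $r\times r$ matrix $A$ over $\cA$ is {\em $w$-right-quantum} if
\begin{subequations}\label{rq}
\begin{gather}
A_{ij}f'=\sigma_i(f)'A_{ij},\qquad A_{ij}f''=\sigma_j(f)''A_{ij}
\label{rqa}\\
\intertext{for all $i,j\in[r]$ and $f\in R$, and if, for $i<j$,}
A_{jg}A_{ig}=w_{ij}'A_{ig}A_{jg}\qquad(g\in[r]),\label{rqb}\\
A_{jg}A_{ih}+w_{gh}''A_{jh}A_{ig}
=w_{ij}'\big(A_{ig}A_{jh}+w_{gh}''A_{ih}A_{jg}\big)\qquad(g<h).\label{rqc}
\end{gather}
\end{subequations}
\end{definition}

For words of equal length put $A_{u,v}=A_{u_1v_1}\cdots A_{u_nv_n}$, and
define
\begin{equation}\label{Gdef}
G(u,l):=\sum_{c(v)=l}\omega(v)''A_{u,v},\qquad G(k,l):=G(\wo k,l).
\end{equation}
Thus $G(k,l)$ is the coefficient of $x^l$ in $X_1^{k_1}\cdots X_r^{k_r}$,
where $X_i=\sum_jA_{ij}\otimes x_j$ and the weights produced by reordering the
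$x_j$ enter as doubly primed left coefficients. The relations \eqref{rqb} and
\eqref{rqc} say that
\begin{equation}\label{rqG}
G(ji,l)=w_{ij}'\,G(ij,l)\qquad(i<j,\ |l|=2).
\end{equation}
In other words, the $X_i$ satisfy the same commutation relations as the $x_i$.

For $I\subseteq[r]$ let $\mathfrak S(I)$ be the set of rearrangements of
$I\dn$, and let $\epsilon(u)$ be the sign of the rearrangement $u$. For a word
$v$ of length $|I|$ put
\begin{equation*}
E_I(v):=\sum_{u\in\mathfrak S(I)}\epsilon(u)\,\omega(I\dn,u)'A_{u,v}.
\end{equation*}
The {\em minors} of $A$ are $D_{I,K}:=E_I(K\dn)$, where $|I|=|K|$. We write
$D_J:=D_{J,J}$. For instance, $D_\emptyset=1$, $D_{\{j\}}=A_{jj}$ and
$D_{\{1,2\}}=A_{22}A_{11}-w_{12}'A_{12}A_{21}$.

\begin{lemma}\label{sym}
Let $A$ be $w$-right-quantum.
\begin{enumerate}
\item[(a)] We have $G(u,l)=\omega(u)'\,G(c(u),l)$.
\item[(b)] If $v$ has a repeated letter, then $E_I(v)=0$. If
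$v\in\mathfrak S(K)$, then $E_I(v)=\epsilon(v)\,\omega(K\dn,v)''D_{I,K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u=s\,ji\,t$ with $i<j$. In \eqref{Gdef} factor
$v=\tilde s\tilde v\tilde t$, where $\tilde s$ has the length of $s$ and
$\tilde v$ has length two. By \eqref{rqa}, the terms with given $\tilde s$,
$\tilde t$ and $n=c(\tilde v)$ add up to
\begin{equation*}
\omega(\tilde s\wo n\tilde t)''\,A_{s,\tilde s}\,G(ji,n)\,A_{t,\tilde t}.
\end{equation*}
Hence \eqref{rqG} and \eqref{rqa} give
$G(s\,ji\,t,l)=\sigma^{c(s)}(w_{ij})'\,G(s\,ij\,t,l)$. Now iterate.

(b) For $i<j$ we have $E_{\{i,j\}}(gh)=A_{jg}A_{ih}-w_{ij}'A_{ig}A_{jh}$. By
\eqref{rqb} and \eqref{rqc}, this vanishes for $g=h$ and equals
$-w_{gh}''E_{\{i,j\}}(hg)$ for $g<h$. Pairing the words $u$ which differ by
an exchange at two fixed adjacent positions gives
\begin{equation}\label{pair}
E_I(\tilde s\,gh\,\tilde t)=\sum_{u=s\,ji\,t,\ i<j}\epsilon(u)\,
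\omega(I\dn,u)'\,A_{s,\tilde s}\,E_{\{i,j\}}(gh)\,A_{t,\tilde t},
\end{equation}
where $s$ has the length of $\tilde s$. So $E_I(\tilde s\,gg\,\tilde t)=0$,
and $E_I(\tilde s\,gh\,\tilde t)=-\sigma^{c(\tilde s)}(w_{gh})''
E_I(\tilde s\,hg\,\tilde t)$ for $g<h$. Sorting $v$ into weakly decreasing
order proves both statements.
\end{proof}

\subsection{Noncommutative Master Theorem}
Let $\cA_0$ be the additive span of the elements $f'g''A_{u,v}$ with
$f,g\in R$ and $c(u)=c(v)$. By \eqref{rqa}, it is a subring of $\cA$ in which
the elements $(f'-f'')b$, $b\in\cA_0$, span a two-sided ideal. We call the
quotient $\cD$ the {\em diagonal algebra}. It contains the images of all
$G(k,k)$ and $D_J$, and in it the two copies of each weight coincide.

For $J\subseteq\supp k$ put
\begin{equation*}
\pi_k(J):=\wo{k-e_J}\,J\dn,\qquad\rho_k(J):=\omega(\pi_k(J)),
\end{equation*}
so that $x^{k-e_J}x_{J\dn}=\rho_k(J)\,x^k$.

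\begin{theorem}[Weight-dependent Master Theorem]\label{main}
Let $w$ be any system of consistent weights and let $A$ be
$w$-right-quantum.
\begin{enumerate}
\item[(i)] For central indeterminates $z_1,\dots,z_r$ we have, in
$\cD[[z_1,\dots,z_r]]$,
\begin{equation}\label{wmmt}
\sum_{k\in\N_0^r}G(k,k)\,z^k
=\bigg(\sum_{J\subseteq[r]}(-1)^{|J|}D_J\,z^{e_J}\bigg)^{-1}.
\end{equation}
\item[(ii)] Suppose that the $w_{ij}$ are invertible. If $k$ and $l$ have the
same nonempty support $S$ and $|k|=|l|$, then, in $\cA$ itself,
\begin{equation}\label{off}
\sum_{J\subseteq S}(-1)^{|J|}\,\frac{\rho_l(J)''}{\rho_k(J)'}\,
G(k-e_J,l-e_J)\,D_J=0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k$, $l$ and $S$ be as in (ii), but let the weights be arbitrary. For
$I,K\subseteq S$ of equal size put $\Phi(I,K):=G(k-e_I,l-e_K)\,D_{I,K}$.
For $j\in J\subseteq S$ put
\begin{align*}
\eta(J,j)&:=(-1)^{\#\{h\in J:h>j\}}\,
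\omega\big(J\dn,\,j\,(J\setminus j)\dn\big),\\
\partial_k(J,j)&:=\sigma^{k-e_J}(\eta(J,j))\,\omega(\wo{k-e_J}\,j)
=(-1)^{\#\{h\in J:h>j\}}\,\omega\big(\pi_k(J),\pi_k(J\setminus j)\big),
\end{align*}
and define $\partial_l$ in the same way. We first show that, for
$I,K\subseteq S$ with $|I|=|K|+1$,
\begin{equation}\label{chain}
\sum_{i\in I}\partial_k(I,i)'\,\Phi(I\setminus i,K)
=\sum_{j\in S\setminus K}\partial_l(K\cup j,j)''\,\Phi(I,K\cup j).
\end{equation}
Both sides will be seen to equal
\begin{equation*}
\Sigma:=\sum_{j\in\supp(l-e_K)}\omega(\wo{l-e_K-e_j}\,j)''\,
G(k-e_I,l-e_K-e_j)\,E_I(jK\dn).
\end{equation*}
By Lemma~\ref{sym}(b), $E_I(jK\dn)$ is zero for $j\in K$ and equals
$\eta(K\cup j,j)''D_{I,K\cup j}$ otherwise. Moving $\eta(K\cup j,j)''$ to the
left turns $\Sigma$ into the right-hand side of \eqref{chain}. On the other
hand, splitting off the first letter of $u$ in the definition of $E_I$ gives
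\begin{equation}\label{lap}
E_I(jK\dn)=\sum_{i\in I}\eta(I,i)'\,A_{ij}\,D_{I\setminus i,K}.
\end{equation}
Splitting off the last letter of $v$ in \eqref{Gdef} and using
Lemma~\ref{sym}(a) gives, for $\tilde k,\tilde l\in\N_0^r$ with
$|\tilde l|=|\tilde k|+1$,
\begin{equation}\label{pieri}
\sum_{j\in\supp\tilde l}\omega(\wo{\tilde l-e_j}\,j)''\,
G(\tilde k,\tilde l-e_j)\,A_{ij}
=\omega(\wo{\tilde k}\,i)'\,G(\tilde k+e_i,\tilde l).
\end{equation}
Insert \eqref{lap} into $\Sigma$, move $\eta(I,i)'$ to the left, and apply
\eqref{pieri} with $\tilde k=k-e_I$ and $\tilde l=l-e_K$. The result is the
left-hand side of \eqref{chain}.

Now let $m=\max S$ and $S^-=S\setminus m$. For $J\subseteq S^-$ the words
$\pi_k(J\cup m)$ and $\pi_k(J)$ are equal. Consequently
\begin{equation*}
\rho_k(J\cup m)=\rho_k(J),\qquad\partial_k(J\cup m,m)=1,\qquad
\partial_k(J\cup m,j)=-\partial_k(J,j)\quad(j\in J),
\end{equation*}
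and likewise for $l$. Write $\Psi(J,j):=\Phi((J\setminus j)\cup m,J)$ for
$j\in J\subseteq S^-$. For $K\subseteq S^-$ and $I=K\cup m$,
equation~\eqref{chain} becomes
\begin{multline*}
\Phi(K,K)-\Phi(K\cup m,K\cup m)\\
=\sum_{j\in K}\partial_k(K,j)'\,\Psi(K,j)
+\sum_{j\in S^-\setminus K}\partial_l(K\cup j,j)''\,\Psi(K\cup j,j).
\end{multline*}
Let $\gamma_J\in\cA$, $J\subseteq S$, satisfy $\gamma_{J\cup m}=\gamma_J$.
Multiplying from the left by $(-1)^{|K|}\gamma_K$ and summing over $K$, we
obtain
\begin{multline}\label{key}
\sum_{J\subseteq S}(-1)^{|J|}\gamma_J\,\Phi(J,J)\\
=\sum_{j\in J\subseteq S^-}(-1)^{|J|}
\big(\gamma_J\,\partial_k(J,j)'-\gamma_{J\setminus j}\,\partial_l(J,j)''\big)
\Psi(J,j).
\end{multline}

For (ii) take $\gamma_J=\rho_l(J)''/\rho_k(J)'$. We have
$\rho_k(J)=\pm\partial_k(J,j)\rho_k(J\setminus j)$, and the same holds for
$l$ with the same sign. So every bracket in \eqref{key} vanishes.

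For (i) take $l=k$ and $\gamma_J=1$. Then each $\Psi(J,j)$ lies in $\cA_0$
and each bracket has the form $f'-f''$, so \eqref{key} vanishes in $\cD$. Its
left-hand side is the coefficient of $z^k$, $k\ne0$, in
\begin{equation*}
\Big(\sum_nG(n,n)z^n\Big)\Big(\sum_J(-1)^{|J|}D_Jz^{e_J}\Big).
\end{equation*}
Both factors have constant term $1$, and \eqref{wmmt} follows.
\end{proof}

\subsection{Special cases}
Let $R=\C$, $\sigma_i=\mathrm{id}$, $f'=f''$ and $w_{ij}=q_{ij}\ne0$. Then
$\cD=\cA_0$, and Lemma~\ref{sym}(b), with $v$ the increasing word $J^\uparrow$,
shows that $D_J$ is the sum of the $\pm\omega(u)^{-1}A_{u,J^\uparrow}$, with
the usual signs. Thus \eqref{wmmt} is the multiparameter theorem of
\cite{KP}. The opposite extreme is a matrix of rank one with arbitrary
weights.

\begin{corollary}\label{cormult}
In $R_w[x]$ we have
\begin{equation*}
(x_1+\dots+x_r)^n=\sum_{|k|=n}\Big(\sum_{c(v)=k}\omega(v)\Big)x^k.
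\end{equation*}
\end{corollary}

This is also visible from Lemma~\ref{basis}. The following derivation shows
that it is an instance of \eqref{wmmt}.

\begin{proof}
Let $R_1[T]$ be the ring \eqref{rel} with all weights equal to $1$ and with
generators $T_j$. Take $\cA=R_w[x]\otimes_\Z R_1[T]$, $f'=f\otimes1$,
$f''=1\otimes f$ and $A_{ij}=x_i\otimes T_j$. Then $E_{\{i,j\}}(gh)=0$ for
all $g,h$. So $A$ is $w$-right-quantum, and $D_J=0$ for $|J|\ge2$ by
\eqref{pair}. The rule $fx^k\otimes gT^k\mapsto fg\,x^k$ induces a
homomorphism $\cD\to R_w[x]$. It sends $G(k,k)$ to
$\sum_{c(v)=k}\omega(v)x^k$ and the right-hand side of \eqref{wmmt} to
$(1-\sum_ix_iz_i)^{-1}$. Compare the terms of degree $n$.
\end{proof}

For the algebra \eqref{rel2}, a move removes one cell below a path and has the
weight of that cell. Corollary~\ref{cormult} is then Proposition~\ref{binom}.

The next lemma is a weight-dependent form of the ``$1=q$'' principle of
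Foata and Han~\cite{FH}.

\begin{lemma}\label{gauge}
Let $W_1,\dots,W_r$ be units of $R$, and put
$W(u)=\prod_s\sigma^{c(u_1\cdots u_{s-1})}(W_{u_s})$. Then the weights
\begin{equation}\label{cob}
w_{ij}=\frac{W_j\,\sigma_j(W_i)}{W_i\,\sigma_i(W_j)}
\end{equation}
are consistent, and $\omega(u,v)=W(u)/W(v)$. If $M$ is right-quantum for the
weights $1$, then $A_{ij}=(W_i'/W_j'')M_{ij}$ is $w$-right-quantum, and
\begin{equation*}
G^A(u,l)=\frac{W(u)'}{W(\wo l)''}\,G^M(u,l),\qquad
D^A_J=\frac{W(J\dn)'}{W(J\dn)''}\,D^M_J.
\end{equation*}
\end{lemma}

\begin{proof}
A move $u\to v$ has weight $W(u)/W(v)$, which gives the first two claims.
The formulas for $G^A$ and $D^A_J$ follow from
$A_{u,v}=(W(u)'/W(v)'')M_{u,v}$. The first of them implies \eqref{rqG}.
\end{proof}

For weights of the form \eqref{cob}, this rescaling would also deduce
Theorem~\ref{main}(i) from the case $q=1$ of \cite{GLZ}. It is not available
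for weights which are not invertible.

\section{Products of linear forms}\label{seclin}

Let $V$ be an $r$-dimensional vector space over a field $F$. Choose vectors
$P_i(s),Q_i(s)\in V$, for $i\in[r]$ and $s\in\N_0$, such that
$Q_1(l_1),\dots,Q_r(l_r)$ is a basis for each $l\in\N_0^r$. Define
$\alpha_{ij}(k,l)\in F$ by
\begin{equation*}
P_i(k_i)=\sum_j\alpha_{ij}(k,l)\,Q_j(l_j).
\end{equation*}
In the symmetric algebra of $V$ put $P^{(k)}=\prod_i\prod_{s<k_i}P_i(s)$, and
define $Q^{(l)}$ similarly. Since $Q^{(l)}Q_j(l_j)=Q^{(l+e_j)}$, induction
shows that the $Q^{(l)}$ with $|l|=n$ span the $n$th symmetric power. By
counting dimensions they are a basis. So there are unique coefficients with
\begin{equation*}
P^{(k)}=\sum_{|l|=|k|}C(k,l)\,Q^{(l)}.
\end{equation*}

Take $R=F$, $\sigma_i=\mathrm{id}$ and all weights $1$. Let $\cA$ consist of
the finite sums of terms $\phi\,T^{m,n}$, where
$\phi\colon\N_0^r\times\N_0^r\to F$ and
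$T^{m,n}\phi(k,l)=\phi(k+m,l+n)\,T^{m,n}$.

\begin{proposition}\label{lin}
The matrix $M_{ij}=\alpha_{ij}T^{e_i,e_j}$ is right-quantum, and
$D_J=\det(\alpha_{ij})_{i,j\in J}\,T^{e_J,e_J}$. If $k$ and $l$ have the same
nonempty support $S$ and $|k|=|l|$, then
\begin{equation}\label{fact}
\sum_{J\subseteq S}(-1)^{|J|}\,C(k-e_J,l-e_J)\,
\det\big(\alpha_{ij}(k-e_J,l-e_J)\big)_{i,j\in J}=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $m=c(u)$ and write $G(u,n)=\phi\,T^{m,n}$. Multiply $Q^{(l)}$ by one
vector at a time, in the order prescribed by $u$. This shows that $\phi(k,l)$
is the coefficient of $Q^{(l+n)}$ in
$Q^{(l)}\prod_i\prod_{s<m_i}P_i(k_i+s)$. It depends on $u$ only through $m$,
which proves \eqref{rqG}. Moreover, $\phi(0,0)=C(m,n)$.

Let $J\dn=j_1\cdots j_n$ and fix $(k,l)$. Let $\varphi_s$ be the $j_s$th
coordinate function of the basis attached to
$l+e_{j_1}+\dots+e_{j_{s-1}}$. The letters of $u\in\mathfrak S(J)$ are
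distinct, so the coefficient of $D_J$ at $(k,l)$ is
\begin{equation*}
\sum_u\epsilon(u)\prod_s\varphi_s\big(P_{u_s}(k_{u_s})\big)
=\det\big(\varphi_s(P_{j_t}(k_{j_t}))\big)_{s,t}.
\end{equation*}
Now $\varphi_s$ is $1$ at $Q_{j_s}(l_{j_s})$ and vanishes at $Q_h(l_h)$ for
$h\notin\{j_1,\dots,j_s\}$. Hence the $\varphi_s$ arise by a unitriangular
substitution from the coordinate functions $j_1,\dots,j_n$ of the basis
attached to $l$. The determinant is therefore
$\det(\alpha_{ij}(k,l))_{i,j\in J}$. Finally, \eqref{fact} is \eqref{off}
evaluated at $(0,0)$.
\end{proof}

If the vectors do not depend on $s$, the case $k=l$ of \eqref{fact} is
MacMahon's identity \eqref{mmt}.

\section{Elliptic hypergeometric series}\label{secell}

Fix $0<|p|<1$. We use the notation
\begin{equation*}
\ta(y)=\prod_{j\ge0}(1-p^jy)(1-p^{j+1}/y),\qquad
(y)_n=\prod_{s=0}^{n-1}\ta(yq^s),
\end{equation*}
where several arguments indicate a product, and
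$\mu q^l=(\mu_1q^{l_1},\dots,\mu_rq^{l_r})$. Recall that
$\ta(y)=-y\,\ta(1/y)$ and $\ta(py)=-\ta(y)/y$. Parameters are generic, so our
formulas are identities of meromorphic functions.

Given $\mu_1,\dots,\mu_r$ and $\zeta$, consider the following two spaces of
holomorphic functions on $\C^\times$:
\begin{align*}
\Theta^\tA&:\quad f(py)=(-1)^rZy^{-r}f(y),\quad\text{where }
Z=\mu_1\cdots\mu_r/\zeta,\\
\Theta^\tD&:\quad f(py)=f(1/y)=y^{2-2r}f(y).
\end{align*}
In both cases there is the classical interpolation formula
\begin{equation}\label{interp}
f(y)=\sum_{j=1}^r\alpha_j(y;\mu,\zeta)\,f(\mu_j),
\end{equation}
where
\begin{equation*}
\alpha^\tA_j=\frac{\ta(\zeta y/\mu_j)}{\ta(\zeta)}
\prod_{h\ne j}\frac{\ta(y/\mu_h)}{\ta(\mu_j/\mu_h)},\qquad
\alpha^\tD_j=\prod_{h\ne j}
\frac{\ta(y\mu_h,y/\mu_h)}{\ta(\mu_j\mu_h,\mu_j/\mu_h)}.
\end{equation*}
Indeed, the $\alpha_j$ lie in $\Theta$ and $\alpha_j(\mu_h)=\delta_{jh}$.
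Modulo $p^\Z$, a nonzero element of $\Theta^\tA$ has $r$ zeros, with product
$Z$, and a nonzero element of $\Theta^\tD$ has $2r-2$ zeros. So neither can
vanish at all the $\mu_j$ (and hence, in type $\tD$, at the $1/\mu_j$). In
particular $\dim\Theta=r$. In type $\tD$ the parameter $\zeta$ plays no role.

\subsection{An elliptic Master Theorem}
For $l\in\N_0^r$ with $|l|=n$ put
$\chi(l)=\prod_{i,j=1}^r(\mu_iq^{-l_j}/\mu_j)_{l_i}$ and
\begin{align*}
B^\tA_l(y;\mu,\zeta)&=\frac{(q^{-n})_n
\prod_j(y/\mu_j)_{n-l_j}(\zeta yq^{n-l_j}/\mu_j)_{l_j}}{\chi(l)\,(\zeta)_n},\\
B^\tD_l(y;\mu)&=\frac{(q^{-n})_n\prod_j(y/\mu_j,y\mu_jq^{l_j})_{n-l_j}}
{\chi(l)\prod_{i<j}(\mu_i\mu_j)_{l_i+l_j}}.
\end{align*}
Up to normalization, these are the terms of Rosengren's multivariate
Frenkel--Turaev summations~\cite{R1}. The type $\tA$ case of the following
recursion is a form of the one in \cite{S2}.

\begin{lemma}\label{rec}
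In both types $B_0=1$ and, for $|l|=n\ge1$,
\begin{equation*}
B_l(y;\mu,\zeta)=\sum_{j\in\supp l}B_{l-e_j}(y;\mu,\zeta)\,
\alpha_j(yq^{n-1};\mu q^{l-e_j},\zeta q^{n-1}).
\end{equation*}
\end{lemma}

\begin{proof}
Put $\nu=\mu q^l$. For $l_j>0$ we have
\begin{equation*}
\frac{\chi(l)}{\chi(l-e_j)}=\prod_h\ta(\mu_h/\nu_j)
\prod_{h\ne j}\frac{\ta(\nu_j/q\nu_h)}{\ta(\nu_h/\nu_j)}.
\end{equation*}
Using this, the $j$th term divided by $B_l$ is found to be
\begin{equation}\label{term}
\frac{\prod_h\ta(\mu_h/\nu_j)}{\prod_h\ta(Y\mu_h)}\cdot
\frac{\ta(q^{-n}Y\nu_j)}{\ta(q^{-n})}
\prod_{h\ne j}\frac{\ta(Y\nu_h)}{\ta(\nu_h/\nu_j)}.
\end{equation}
In type $\tD$, $Y=yq^{n-1}$. In type $\tA$, $Y=1/(\zeta yq^{n-1})$, and the
$2r$ theta functions containing $Y$ first appear with reciprocal arguments.
The prefactors from inverting them cancel, because
$\prod_h\nu_h=q^n\prod_h\mu_h$. The expression \eqref{term} vanishes if
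$l_j=0$. Its sum over all $j$ is $1$, by the type $\tA$ case of
\eqref{interp} for $f(Y)=\prod_h\ta(Y\mu_h)$ with the nodes $1/\nu_j$.
\end{proof}

For further parameters $\lambda_1,\dots,\lambda_r$ define the series
\begin{equation}\label{Cell}
C(k,l)=\sum\ \prod_{i=1}^rB_{n^{(i)}}\big(\lambda_i;\,
\mu q^{n^{(1)}+\dots+n^{(i-1)}},\,\zeta q^{k_1+\dots+k_{i-1}}\big).
\end{equation}
The sum runs over all $r\times r$ matrices over $\N_0$, with rows
$n^{(1)},\dots,n^{(r)}$, whose row sums are $k$ and whose column sums are $l$.
For $J\subseteq[r]$ let $\nu_j=\lambda_j$ if $j\in J$ and $\nu_j=\mu_j$
otherwise, and put
\begin{align*}
d^\tA_J(\lambda;\mu,\zeta)&=\frac{\ta(\zeta\prod_j\nu_j/\mu_j)}{\ta(\zeta)}
\prod_{i<j}\frac{\nu_j\,\ta(\nu_i/\nu_j)}{\mu_j\,\ta(\mu_i/\mu_j)},\\
d^\tD_J(\lambda;\mu)&=\prod_{i<j}
\frac{\nu_j\,\ta(\nu_i\nu_j,\nu_i/\nu_j)}{\mu_j\,\ta(\mu_i\mu_j,\mu_i/\mu_j)}.
\end{align*}

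\begin{theorem}[Elliptic Master Theorem]\label{ell}
In either type, if $k$ and $l$ have the same nonempty support $S$ and
$|k|=|l|$, then
\begin{equation}\label{elloff}
\sum_{J\subseteq S}(-1)^{|J|}\,C(k-e_J,l-e_J)\,
d_J\big(\lambda q^{k-e_J};\mu q^{l-e_J},\zeta q^{|l|-|J|}\big)=0.
\end{equation}
In particular, if $T_j$ multiplies $\lambda_j$, $\mu_j$ and $\zeta$ by $q$,
then, as formal series of difference operators,
\begin{equation}\label{elldiag}
\sum_{k\in\N_0^r}C(k,k)\,T^k
=\bigg(\sum_{J\subseteq[r]}(-1)^{|J|}d_J\,T^{e_J}\bigg)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $V$ be the dual of $\Theta$, and let $\ell(y)\in V$ be evaluation at $y$.
Apply Section~\ref{seclin} with $P_i(s)=\ell(\lambda_iq^s)$ and
$Q_j(s)=\ell(\mu_jq^s)$. The substitution
$(\mu,\zeta)\mapsto(\mu q^l,\zeta q^{|l|})$ preserves $\Theta$, so
\eqref{interp} gives
$\alpha_{ij}(k,l)=\alpha_j(\lambda_iq^{k_i};\mu q^l,\zeta q^{|l|})$.
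By Lemma~\ref{rec} and induction on $n$, for every $m\in\N_0^r$,
\begin{equation*}
Q^{(m)}\prod_{s=0}^{n-1}\ell(yq^s)
=\sum_{|l|=n}B_l(y;\mu q^m,\zeta q^{|m|})\,Q^{(m+l)}.
\end{equation*}
Using this for $y=\lambda_1,\dots,\lambda_r$ in turn shows that the
coefficients $C(k,l)$ of Section~\ref{seclin} are given by \eqref{Cell}.

The minors are evaluated as in the Frobenius determinant (cf.\ \cite{RS}).
We have $\det(\alpha_j(\lambda_i))_{i,j\in J}
=\det(\alpha_j(\nu_i))_{i,j\in[r]}$, since the rows $i\notin J$ of the larger
matrix are unit vectors. As functions of independent $\nu_1,\dots,\nu_r$, this
determinant and the product defining $d_J$ are alternating, lie in $\Theta$ in
each variable, and equal $1$ at $\nu=\mu$. They coincide because
$\bigwedge^r\Theta$ is one-dimensional. Now \eqref{elloff} is \eqref{fact},
and \eqref{elldiag} restates the case $k=l$.
\end{proof}

\subsection{Elliptic-commuting variables}
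Let $R$ be the field of meromorphic functions of
$a=(a_1,\dots,a_r)\in(\C^\times)^r$, and put
\begin{equation*}
w_{a,b}:=\frac{\ta(aq^3,bq,a/bq)}{\ta(aq,bq^3,aq/b)}\,q.
\end{equation*}
The elliptic-commuting variables of \cite{S2} (of \cite{S1} if $r=2$) satisfy
\eqref{rel} with $w_{ij}=w_{a_i,a_j}$, where $\sigma_i$ multiplies $a_i$ by
$q$ and all other $a_h$ by $q^2$. Let $\cA$ be the ring of difference
operators with meromorphic coefficients in $a$, in a second vector $b$, and in
$\zeta$. Put $f'=f(b)$ and $f''=f(a)$. Let $T_{ij}$ act as $\sigma_i$ on $b$,
act as $\sigma_j$ on $a$, and multiply $\zeta$ by $q$.

\begin{proposition}\label{matrix}
For any constant $t\in\C^\times$, the matrix
\begin{equation*}
A_{ij}=\frac{\ta(qb_i,\,t\zeta a_j/b_i)}{\ta(qa_j,\,\zeta)}\,
\frac{\prod_{h\ne j}\ta(ta_h/b_i)}{\prod_{h\ne i}\ta(b_h/b_i)}\,T_{ij}
\end{equation*}
is $w$-right-quantum for these weights. Under $b=a$, the identity
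\eqref{wmmt} for this matrix becomes the type $\tA$ case of \eqref{elldiag}
with $\mu_j=1/a_j$ and $\lambda=t\mu$.
\end{proposition}

\begin{proof}
Put $\lambda_i=t/b_i$ and $\mu_j=1/a_j$. Then $T_{ij}$ multiplies
$\lambda_i$, $\mu_j$ and $\zeta$ by $q$, and afterwards multiplies all of
$\lambda$ and $\mu$ by $q^{-2}$. The last operation does not affect
$\alpha^\tA$. By Proposition~\ref{lin}, the matrix
$M_{ij}=\alpha^\tA_j(\lambda_i;\mu,\zeta)T_{ij}$ is therefore right-quantum
for the weights $1$. Its $G(k,l)$ and $D_J$ have the coefficients $C(k,l)$
and $d^\tA_J$.

Let $W_i=\ta(qa_i)/\prod_{h\ne i}\ta(a_h/a_i)$. Then
$A_{ij}=(W_i'/W_j'')M_{ij}$, and
\begin{equation*}
\frac{\sigma_j(W_i)}{W_i}
=\frac{\ta(a_iq^3,a_j/a_i)}{\ta(a_iq,a_j/qa_i)}\qquad(j\ne i)
\end{equation*}
shows that \eqref{cob} equals $w_{a_i,a_j}$. So Lemma~\ref{gauge} applies.
Each denominator occurring in $\cA_0$ is a product of functions of $a$, of $b$
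and of $\zeta$ separately, and the shifts in $\cA_0$ preserve the condition
$b=a$. Setting $b=a$ thus defines a homomorphism on $\cD$. It sends the
prefactors of $G(k,k)$ and $D_J$ in Lemma~\ref{gauge} to $1$.
\end{proof}

For $\lambda=t\mu$ the minors are
\begin{equation*}
d^\tA_J=\frac{\ta(\zeta t^{|J|})}{\ta(\zeta)}\,\delta_J,\qquad
\delta_J:=t^{\binom{|J|}2}\prod_{j\in J,\,h\notin J}
\frac{\ta(t\mu_j/\mu_h)}{\ta(\mu_j/\mu_h)}.
\end{equation*}
Let $\tau_j$ multiply $\mu_j$ by $q$. The operators
$\mathcal R_s=\sum_{|J|=s}\delta_J\,\tau^{e_J}$ are the elliptic Ruijsenaars
operators, which commute with each other~\cite{Ru}.

\begin{corollary}\label{ruij}
Let $H_n(\zeta)=\sum_{|k|=n}C(k,k)\,\tau^k$, in type $\tA$ with
$\lambda=t\mu$. Then $H_0=1$ and
\begin{equation*}
\sum_{s=0}^{\min(n,r)}(-1)^s\,
\frac{\ta(\zeta q^{n-s}t^s)}{\ta(\zeta q^{n-s})}\,
H_{n-s}(\zeta)\,\mathcal R_s=0\qquad(n\ge1).
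\end{equation*}
Hence the $H_n(\zeta)$ are polynomials in $\mathcal R_1,\dots,\mathcal R_r$,
and they commute for all values of $n$ and $\zeta$.
\end{corollary}

\begin{proof}
Multiply the case $l=k$ of \eqref{elloff} by $\tau^k$ and sum over $|k|=n$.
\end{proof}

\begin{remark}\label{remell}
Hasegawa~\cite{H} obtained the $\mathcal R_s$ as transfer matrices of a
factorized $L$-operator, of which $\alpha^\tA$ is essentially the face form.
Rubtsov, Silantyev and Talalaev~\cite{RST} showed that a dynamical elliptic
$L$-operator, multiplied by shifts, is right-quantum for the weights $1$. An
abstract Master Theorem for such operators is thus implicit in \cite{GLZ} and
\cite{RST}. What is added here is the explicit form \eqref{Cell}, the
off-diagonal identities, the type $\tD$ case, and the link with
elliptic-commuting variables. The use of connection coefficients between
products of theta shifted factorials follows Rosengren~\cite{R2}, who showed
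that for $r=2$ they are elliptic $6j$-symbols.
\end{remark}

\subsection{A second elliptic multinomial theorem}
A single row of the type $\tD$ matrix leads to another algebra of
elliptic-commuting variables. For $r=2$ it is the algebra of \cite{S1} with
the two parameters interchanged. For $r\ge3$ its shifts differ from those
in \cite{S2}.

\begin{theorem}\label{multi}
Let $\sigma_i$ multiply $a_i$ by $q^2$ and all other $a_h$ by $q$. Then the
weights $w_{ij}=1/w_{a_i,a_j}$ are consistent. With $L_j=l_1+\dots+l_j$, we
have in $R_w[x]$
\begin{multline*}
(x_1+\dots+x_r)^n=\sum_{|l|=n}\frac{(q^{-n})_n}{\prod_j(q^{-l_j})_{l_j}}
\prod_{j=1}^r\frac{(a_jq^{1+l_j})_{n-l_j}}
{(a_jq)_{L_{j-1}}(a_jq^{1+L_j+l_j})_{n-L_j}}\\
\times\prod_{i<j}\frac{(a_i/a_j)_{l_i}}{(a_iq^{-l_j}/a_j)_{l_i}}\;x^l.
\end{multline*}
\end{theorem}

\begin{proof}
Write $a_j=y\mu_j/q$, and extend $\sigma_j$ to functions of $(y,\mu)$ by
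letting it multiply $y$ and $\mu_j$ by $q$. Put $W_j=\alpha^\tD_j(y;\mu)$.
Up to a factor which is symmetric in $i$ and $j$, the quotient
$\sigma_j(W_i)/W_i$ equals
\begin{equation*}
\frac{\ta(y\mu_jq^2,\mu_i/\mu_j)}{\ta(y\mu_j,\mu_i/q\mu_j)}.
\end{equation*}
Hence \eqref{cob} equals $1/w_{a_i,a_j}$, and the weights are consistent.
Lemma~\ref{rec} says that $\sum_{c(v)=l}W(v)=B^\tD_l$. By
Corollary~\ref{cormult} and Lemma~\ref{gauge}, the coefficient of $x^l$ is
therefore $B^\tD_l/W(\wo l)$. Multiplying along the path $\wo l$ gives
\begin{equation*}
W(\wo l)=\frac{\prod_j(y/\mu_j)_{n-l_j}(y\mu_j)_{L_{j-1}}
(y\mu_jq^{L_j+l_j})_{n-L_j}}
{\prod_{i<j}(\mu_i\mu_j)_{l_i+l_j}(\mu_i/\mu_j)_{l_i}
(\mu_jq^{-l_i}/\mu_i)_{l_j}},
\end{equation*}
and the quotient is the stated product.
\end{proof}

To see the connection with \cite{HKKS}, take
$f(y)=\prod_{s=1}^{r-1}\ta(y\xi_s,y/\xi_s)\in\Theta^\tD$ and put
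$h_j=W_j\,f(\mu_j)/f(y)$. Then $h_1+\dots+h_r=1$ by \eqref{interp}. The extra
factors do not change \eqref{cob}, and their product along a path depends only
on its endpoint. So the operators $x_j=h_j\sigma_j$ satisfy the relations of
Theorem~\ref{multi}, and
\begin{equation}\label{hk}
(h_1\sigma_1+\dots+h_r\sigma_r)^n=\sum_{|l|=n}B^\tD_l(y;\mu)
\prod_{s=1}^{r-1}\frac{\prod_j(\mu_j\xi_s,\mu_j/\xi_s)_{l_j}}
{(y\xi_s,y/\xi_s)_n}\;\sigma^l.
\end{equation}
For $r=2$ and $(\mu_1,\mu_2,y,\xi_1)=(a,b,c,x)$, the $h_j$ and the
coefficients in \eqref{hk} are the step weights and the path generating
functions of \cite[Sec.~2]{HKKS}, on which the binomial theorem of that paper
is modelled. A higher rank version, together with its convolution formula, is
asked for in \cite[Remark~3]{S2}. Writing the $n$th power in \eqref{hk} as the
product of an $N$th and an $(n-N)$th power gives
\begin{equation*}
B^\tD_l(y;\mu)=\sum_{\substack{0\le k_j\le l_j\\|k|=N}}
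B^\tD_k(y;\mu)\,B^\tD_{l-k}(yq^N;\mu q^k)\qquad(0\le N\le|l|).
\end{equation*}
Applying \eqref{hk} to the constant function $1$ shows in addition that its
coefficients sum to $1$. These two identities are multivariate
Frenkel--Turaev summations of the kind established in \cite{R1}, and no
novelty is claimed for them as summations.

\end{document}
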